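# Sliced skein algebras are domains: a short proof by flat geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frohman, Kania-Bartoszyńska and Lê proved that the sliced skein algebra of a surface degenerates to a monomial subalgebra of a quantum torus, and is therefore a domain over any commutative domain. We give an elementary proof of the full statement, including the explicit coordinates, order and commutation form. We tile the surface by squares so that the multicurves to be multiplied are transverse to one fixed direction. Exactly one state in the Kauffman expansion of their product stays transverse, and every other state is shorter.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface of genus $g$ with $m\ge0$ points removed. Assume $\chi(\Sigma)<0$, and put $r=3g-3+m$. Let $R$ be a nonzero commutative ring, $\xi\in R^\times$ and $w\in R^m$.

The **sliced skein algebra** $\mathcal S$ is the Kauffman bracket skein algebra of $\Sigma$ over $R$, modulo the relations that the loop around the $i$-th puncture equals $w_i$. The product $\alpha\beta$ places $\alpha$ over $\beta$, and a trivial loop equals $-\xi^2-\xi^{-2}$. We use the crossing relation in the following form. Orient the two strands near a crossing, and let $\epsilon=\pm1$ be the orientation sign of the pair (over, under). Then

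$$\text{crossing}=\xi^{\epsilon}\,(\text{oriented smoothing})+\xi^{-\epsilon}\,(\text{other smoothing}).\tag{1}$$

A **multicurve** is an isotopy class of crossingless diagrams with no trivial or peripheral component.

### Previous results

Przytycki and Sikora [PS] proved that the unsliced skein algebra is a domain when $R$ is. Whang [W] proved that sliced $SL_2(\mathbb C)$-character varieties are irreducible. Bloomquist, Karuo and Lê [BKL] introduced modified Dehn–Thurston coordinates and used them to degenerate skein algebras to monomial algebras.

Frohman, Kania-Bartoszyńska and Lê then proved the theorem stated in §2 [FKL, Theorems 1, 3 and 9.1]. To my knowledge, theirs is the only previous proof in this generality. It extends sliced skein algebras to bordered surfaces and imports a quantum trace for the pair of pants from [BKL]. It then derives two more quantum traces, glues the traces on an associated graded algebra, and removes auxiliary square roots by descent.

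### What is new

The proof below uses none of that machinery and no lemma of [FKL] or [BKL]. It consists of three elementary lemmas. It also explains the modified Dehn–Thurston coordinates: they are homology coordinates on a branched double cover. It applies to every ordered pants decomposition, and to the once-punctured torus, which is set aside in [FKL, §9].

Besides Gauss–Bonnet and the Reidemeister moves, we use three classical facts.

* **Basis theorem** [P]; see also [PS, §1]. Isotopy classes of crossingless diagrams without trivial loops form a basis of the skein algebra. So multicurves form a basis over the polynomial ring in the peripheral loops, and hence an $R$-basis of $\mathcal S$.
* **Bigon criterion** [FM, Proposition 1.7]. Two transverse simple closed curves that form no unpunctured bigon have the least number of intersection points possible in their homotopy classes.
* **The Dehn–Thurston classification** [PH, §1.2], recalled in §2.

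Several ideas have precedents. Singling out one state without backtracking is the usual argument for ideal triangulations [AF, PS]. For closed surfaces and $\xi=-1$, Marché and Simon [MS] obtain leading terms from measured laminations, using a smoothing lemma of D. Thurston. Lemma 1 is a case of a standard fact about measured foliations [FLP, Exposé 5], and we include its proof. The double cover is the usual model for Thurston's intersection form [BW]. Our flat surfaces are of Jenkins–Strebel type, and their tall cylinders play the role of the large twists in [FKL2].

## 2. The theorem

If $r=0$ then $\mathcal S=R$, so assume $r\geq1$. Fix a pants decomposition $c_1,\dots,c_r$. Each pair of pants has three cuffs $b_1,b_2,b_3$, with indices taken mod 3. A cuff is either some $c_i$ or a puncture. Label the cuffs so that

$(*)$ punctures come last, and if there is exactly one puncture then $b_2$ precedes $b_1$ in the list $c_1,\dots,c_r$.

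On the once-punctured torus $b_1=b_2$, and we drop the second requirement.

In each pair of pants choose a tripod whose legs $1,2,3$ are in counterclockwise order and end on $b_1,b_2,b_3$. Make the legs match along each $c_i$, where two of them form an edge $d_i$.

There are two kinds of **standard arc**. For $j\neq k$, the arc $a_{jk}$ comes in along leg $j$ and leaves along leg $k$. The **return arc** $a_{jj}$ follows legs $j$ and $j+1$, goes once around $b_{j+1}$, and comes back the same way.

For $n\in\mathbb Z^r$ and a cuff $b=c_i$, write $n_b=n_i$ and let $e_b\in\mathbb Z^r$ be the $i$-th unit vector. For a puncture $b$, put $n_b=0$ and $e_b=0$.

**Dehn–Thurston classification.** Multicurves correspond bijectively to pairs $(n,\tau)\in\mathbb Z_{\ge0}^r\times\mathbb Z^r$ such that $n_{b_1}+n_{b_2}+n_{b_3}$ is even in each pair of pants and $\tau_i\ge0$ whenever $n_i=0$. The multicurve is built as follows.

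* In each pair of pants take disjoint standard arcs with $n_{b_j}$ ends on $b_j$. Among them are $\max\{0,\frac12(n_{b_j}-n_{b_{j+1}}-n_{b_{j+2}})\}$ copies of $a_{jj}$.
* Join the ends across an annulus around $c_i$ by $n_i$ disjoint arcs that wind a total of $\tau_i$ times to the right. If $n_i=0$, insert $\tau_i$ copies of $c_i$ instead.

Assign to each return arc $a_{jj}$ the vector

$$e_{b_{j+1}}\ \text{ if $b_{j+1}$ is a curve},\qquad e_{b_j}-e_{b_{j+2}}\ \text{ if $b_{j+1}$ is a puncture}.\tag{2}$$

The sum of these vectors over all return arcs depends only on $n$; call it $\rho(n)$. The **coordinates** of the multicurve $\alpha$ are

$$\nu(\alpha)=(n,t),\qquad t=\tau+\rho(n).$$

Thus $\nu$ is a bijection onto the set $\Lambda$ of those $(n,t)\in\mathbb Z_{\ge0}^r\times\mathbb Z^r$ that satisfy the parity conditions and have $t_i\ge\rho_i(n)$ whenever $n_i=0$. Let $\mu=\nu^{-1}$.

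Order $\mathbb Z^{2r}$ by the lexicographic order of

$$\Big(\sum_i n_i,\ \sum_i t_i,\ t_1,\dots,t_{r-1},\ n_1,\dots,n_{r-1}\Big),\tag{3}$$

and define an antisymmetric integral form by

$$\langle(n,t),(n',t')\rangle=2\sum_i(t_in'_i-n_it'_i)+\sum_{\text{pants}}\ \sum_{j=1}^3\big(n_{b_{j+1}}n'_{b_j}-n_{b_j}n'_{b_{j+1}}\big).\tag{4}$$

**Theorem.**

(a) *The set $\Lambda$ is a submonoid of $\mathbb Z^{2r}$. For $k,l\in\Lambda$ the integer $\langle k,l\rangle$ is even, and*

$$\mu(k)\,\mu(l)\ \in\ \xi^{\langle k,l\rangle/2}\,\mu(k+l)+\operatorname{span}_R\{\mu(p):p<k+l\}.$$

(b) *The submodules $\operatorname{span}_R\{\mu(p):p\le k\}$ form an algebra filtration of $\mathcal S$. The associated graded algebra is the monomial algebra with basis $(Y^k)_{k\in\Lambda}$ and product $Y^kY^l=\xi^{\langle k,l\rangle/2}Y^{k+l}$.*

(c) *If $R$ is a domain, so is $\mathcal S$.*

Up to drawing conventions, these are the coordinates, monoid and order of [FKL, §§7 and 9], and $(*)$ is their condition (N1). The form (4) encodes the relations $u_jx_j=\xi^2x_ju_j$ and $x_{j+1}x_j=\xi x_jx_{j+1}$ of their quantum tori. Since (3) is a unimodular change of coordinates, we also obtain [FKL, Theorem 3], which is stated with the plain lexicographic order.

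## 3. Monotone diagrams

Let $X$ be $\Sigma$ with its punctures filled in. Suppose that $X$ is tiled by unit squares, with sides glued by maps $z\mapsto\pm z+a$, where $a\in\mathbb Z^2$. All cone angles are then multiples of $\pi$. Assume:

$(**)$ every puncture is a corner of a square, and every cone point of angle $\pi$ is a puncture.

The function $f=x+y$ is defined locally, up to sign and the addition of an integer. Its level lines are called **leaves**. Diagrams will be polygonal and will avoid the cone points.

A path or diagram $D$ is **monotone** if $f$ is locally strictly monotone along each strand. A small perturbation into general position preserves this property. Define the **length** of any diagram $D$, and of any multicurve $\alpha$, by

$$|D|=\int_D|df|,\qquad \ell(\alpha)=\inf\{|\gamma|:\gamma\text{ is a crossingless representative of }\alpha\}.$$

**Lemma 1.** *A monotone crossingless diagram $\gamma$ has no trivial or peripheral component, and $\ell(\gamma)=|\gamma|$.*

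*Proof.* We may assume that $\gamma$ is connected. By Gauss–Bonnet and $(**)$, the boundary of a disc with $p$ punctures has total turning at least $(2-p)\pi$.

Along a monotone path, the angle with the leaves stays strictly between two consecutive multiples of $\pi$. So $\gamma$ has total turning $0$, as does any closed leaf. Neither can therefore be trivial or peripheral. Likewise, a loop made of one arc of $\gamma$ and one arc of a leaf has total turning at most $\pi$. So $\gamma$ forms no unpunctured bigon with a leaf.

For $0<u<\frac12$, the set $\lambda_u=\{f\equiv\pm u \bmod 1\}$ misses the corners of the squares. It is therefore a finite union of disjoint simple closed leaves. If $\gamma'$ is isotopic to $\gamma$, the bigon criterion gives

$$|\gamma|=\int_0^{1/2}\#(\gamma\cap\lambda_u)\,du\ \le\ \int_0^{1/2}\#(\gamma'\cap\lambda_u)\,du=|\gamma'|.\qquad\square$$

Let $D$ be a monotone link diagram. At each crossing, orient both strands in the direction of increasing $f$. Replacing $f$ by $-f$ reverses both strands, so the sign of the crossing and its oriented smoothing are well defined. Let $\epsilon(D)$ be the sum of the signs, and let $D^\#$ be the result of all the oriented smoothings.

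**Lemma 2.** *Let $D$ be a monotone link diagram.*

(a) *$D^\#$ is a monotone multicurve with $\ell(D^\#)=|D|$, and in $\mathcal S$*

$$D\ \in\ \xi^{\epsilon(D)}D^\#+\operatorname{span}_R\{\gamma:\ell(\gamma)<|D|\}.$$

(b) *If $D$ is homotopic in $\Sigma$ to a multicurve $\alpha$, then $D^\#$ is isotopic to $\alpha$.*

*Proof.* (a) Expand $D$ by (1), performing each smoothing by cutting off two small corners. An oriented smoothing preserves both monotonicity and length, so Lemma 1 applies to $D^\#$. The other smoothing cuts off a local maximum and a local minimum of $f$, so it strictly decreases length. Hence every state other than $D^\#$ is shorter than $D$. Replacing its trivial and peripheral loops by scalars can only shorten it further.

(b) The diagram $D^\#$ does not depend on $R$, $\xi$ or $w$, so take $R=\mathbb Z$, $\xi=-1$ and $w=0$. Then crossing changes and all three Reidemeister moves preserve the class of a diagram, so $D=\alpha$ in $\mathcal S$. By (a), the basis element $D^\#$ occurs in $D$ with coefficient $\pm1$. Hence $D^\#=\alpha$. $\square$

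Both $|D|$ and the signs can be read from homology. Let $\tilde X\to X$ be the double cover defined by the two local choices of sign for $df$. It is branched at the cone points whose angle is an odd multiple of $\pi$. On it, $df$ becomes a closed 1-form $\omega$.

Let $D$ be a monotone diagram, or a monotone path joining branch points. Its full preimage, oriented so that $\omega>0$, is a cycle: at a branch point one lift of the path arrives and the other leaves. Write $[D]\in H_1(\tilde X;\mathbb Z)$ for its class. Changes inside small discs do not affect this class, so $[D^\#]=[D]$ for a diagram. Each segment and each crossing has two lifts, so

$$|D|=\tfrac12\int_{[D]}\omega,\qquad \epsilon(\alpha\text{ over }\beta)=\tfrac12\,[\alpha]\cdot[\beta].\tag{5}$$

Here $\alpha$ and $\beta$ are monotone crossingless diagrams in general position.

## 4. Making multicurves monotone

For an even integer $M\ge2$, put

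$$h_i=M^{2r+1}+M^{r-i},\qquad s_i=M^{2r}+M^{2r-i},\qquad L(n,t)=\sum_i(h_in_i+s_it_i).$$

We need only three properties of these integers.

* The $s_i$ are even and strictly decreasing, and $s_i<s_j+s_k$ for all $i,j,k$.
* $h_i/s_i\to\infty$ as $M\to\infty$.
* On any given finite subset of $\mathbb Z^{2r}$, the function $L$ is strictly increasing for the order (3) once $M$ is large. This follows by expanding $L$ in powers of $M$.

We leave the once-punctured torus to the end of this section.

### The tiling

Take cylinders $A_i=(\mathbb R/s_i\mathbb Z)\times[0,h_i]$, with middle circle $c_i$ and vertical segment $d_i=\{x=0\}$. Assign one half of $A_i$ to the pair of pants on each side of $c_i$. Rotate the coordinates of the upper half by $\pi$, so that each half is $(\mathbb R/s_i\mathbb Z)\times[0,h_i/2]$ with $c_i$ on top.

In a given pair of pants, let $H_j$ be the half-cylinder belonging to a curve $b_j$, and let $\sigma_j$ be its circumference. Leg $j$ is the segment $x=0$ of $H_j$. Glue the bottom circles as follows, naming their points by the coordinate $x$.

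* **No puncture.** For each $j$, glue $-x\in H_j$ to $x\in H_{j+1}$ for $0\le x\le\frac12(\sigma_j+\sigma_{j+1}-\sigma_{j+2})$. The bottoms form a theta graph, whose two vertices have angle $3\pi$.
* **One puncture.** By $(*)$ we have $\sigma_2>\sigma_1$. Glue $-x\in H_1$ to $x\in H_2$ for $0\le x\le\sigma_1$, and fold the remaining interval $[\sigma_1-\sigma_2,0]$ of $H_2$ in half. The bottoms form a loop with a tail, and the tail is leg 3. It runs from a vertex of angle $3\pi$ to one of angle $\pi$, which is the puncture $b_3$.
* **Two punctures.** Fold the interval $[-\sigma_1,0]$ of $H_1$ in half. The resulting segment is leg 2. Its ends $-\sigma_1/2$ and $0$ have angle $\pi$, and are the punctures $b_2$ and $b_3$. Here leg 3 has been shrunk to a point; the tripod is recovered by moving its centre slightly into $H_1$.

Each case gives a pair of pants with a tripod centred at $(0,0)$, whose legs are in counterclockwise order. Such a configuration is unique up to orientation-preserving homeomorphism. So we may identify the glued surface with $X$, respecting the punctures, the curves $c_i$ and the tripods. The dimensions of the $A_i$ and all gluing lengths are integers, so this is a square tiling satisfying $(**)$.

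The paths $c_i$ and $d_i$ are monotone, and $d_i$ joins branch points. Put

$$\Phi(n,t)=\sum_i\big(n_i[d_i]+t_i[c_i]\big)\in H_1(\tilde X;\mathbb Z).$$

**Lemma 3.**

(a) *For $k,l\in\mathbb Z^{2r}$, we have $\frac12\int_{\Phi(k)}\omega=L(k)$ and $\Phi(k)\cdot\Phi(l)=\langle k,l\rangle$.*

(b) *Let $\alpha$ be a multicurve. For all large even $M$, it has a monotone crossingless representative of class $\Phi(\nu(\alpha))$. In particular $\ell(\alpha)=L(\nu(\alpha))$.*

*Proof.* (a) The first formula holds because $|d_i|=h_i$ and $|c_i|=s_i$. Clearly $[c_i]\cdot[c_{i'}]=0$ and $[c_i]\cdot[d_{i'}]=2\delta_{ii'}$.

The cycles over different edges $d_i$ meet only above centres of angle $3\pi$. There the legs lift to six rays. In counterclockwise order they lie over legs $1,2,3,1,2,3$, and they are alternately outgoing and incoming. Draw them $60^\circ$ apart. The preimages of legs $1,2,3$ are then oriented lines with directions $0^\circ,240^\circ,120^\circ$. So the line over leg $j+1$ meets the line over leg $j$ with sign $+1$. Summing over the centres gives (4).

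(b) By Lemma 2(b) and $[D^\#]=[D]$, it suffices to find a monotone diagram $D$ of the required class that is *homotopic* to $\alpha$. So we need not keep the strands disjoint.

Start from the Dehn–Thurston form of $\alpha$. Draw the copies of $c_i$ as horizontal circles. Pull the other components to the centres of the tripods, and straighten the pieces between visits to the centres. There are two kinds of piece.

1. In $A_i$ there are $n_i$ straight segments from $(0,0)$ to points $(\kappa s_i,h_i)$, where the winding numbers $\kappa$ do not depend on $M$. If $n_i>0$, these numbers add up to $\tau_i$. For large $M$ the segments are nearly vertical, hence monotone. Each has class $[d_i]+\kappa[c_i]$.
2. For each return arc $a_{jj}$ there is a horizontal loop around $b_{j+1}$.
   * If $b_{j+1}$ is a curve, the loop is the bottom of $H_{j+1}$, and its class is $[b_{j+1}]$.
   * If $b_{j+1}$ is a puncture, the loop is the folded interval of $H_j$. The rest of the bottom of $H_j$, if any, is the bottom of $H_{j+2}$. So the class is $[b_j]-[b_{j+2}]$, where a puncture has class $0$.

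   A cone point in the interior of such a loop is bypassed by a shallow detour into $H_{j+1}$ in the first case, and into $H_j$ in the second.

The classes in item 2 are exactly the corrections (2), so the total class is $\Phi(\nu(\alpha))$. It remains to make the path monotone where it passes through a centre $v$.

Suppose that $v$ has angle $3\pi$. The three leaves ending at $v$ cut a neighbourhood of $v$ into three sectors. Let sector $j$ be the one containing leg $j$. A path that arrives in one sector and leaves through another becomes monotone when it is pushed off $v$ across the leaf between those two sectors.

In $H_j$, the leaf from $(0,0)$ runs up and to the left. So the nearly vertical rays and the rightward horizontal ray of $H_j$ lie in sector $j$, while its leftward horizontal ray lies in sector $j+1$. Traverse the loops of item 2 leftwards. The passages through $v$ are then as follows.

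| Arc | Sector of arrival $\to$ sector of departure |
|---|---|
| $a_{jk}$ with $j\ne k$ | $j\to k$ |
| $a_{jj}$ around a curve | $j\to j+2$, then $j+1\to j$ |
| $a_{22}$ around the puncture $b_3$ | $2\to3$, then $3\to2$ |

In every passage the two sectors differ, as required.

If $v$ has angle $\pi$, the only standard arc is $a_{11}$. It comes down in $H_1$, runs left to $b_2$, goes around $b_2$, and returns the same way. Since $x+y$ decreases both downwards and leftwards, cutting the two corners at $v$ inside $H_1$ makes it monotone.

A small perturbation now gives the diagram $D$. The last assertion of (b) follows from Lemma 1, (5) and part (a). $\square$

**The once-punctured torus.** Here there are no return arcs, so $t=\tau$, and the last sum in (4) vanishes. Take $X=\mathbb R^2/(s_1\mathbb Z\times h_1\mathbb Z)$ with the puncture at the origin. Then $\tilde X$ is two copies of $X$. A nonempty multicurve $(n,t)$ is a union of parallel closed straight lines of direction $(ts_1,nh_1)$, which are monotone for large $M$. Both parts of Lemma 3 are immediate.

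## 5. Proof of the theorem

(a) Let $\alpha=\mu(k)$ and $\beta=\mu(l)$. Let $F$ be the finite set of multicurves with nonzero coefficient in $\alpha\beta$; it does not depend on any tiling. Choose an even $M$ so large that

* Lemma 3(b) applies to $\alpha$, to $\beta$ and to every member of $F$, and
* $L$ is strictly increasing on $\nu(F)\cup\{k+l\}$.

Let $D$ be the monotone representative of $\alpha$ placed over that of $\beta$, in general position. Then $D=\alpha\beta$ in $\mathcal S$. By (5) and Lemma 3,

$$|D|=L(k+l),\qquad \epsilon(D)=\tfrac12\langle k,l\rangle.$$

In particular $\langle k,l\rangle$ is even.

By Lemma 2(a), the multicurve $D^\#$ belongs to $F$ and has coefficient $\xi^{\langle k,l\rangle/2}$. It satisfies

$$L(\nu(D^\#))=\ell(D^\#)=L(k+l),$$

while every other $\gamma\in F$ satisfies $L(\nu(\gamma))=\ell(\gamma)<L(k+l)$. By the choice of $M$, we get $\nu(D^\#)=k+l$, and $\nu(\gamma)<k+l$ for every other $\gamma\in F$. This proves the product formula and shows that $k+l\in\Lambda$. Also $0=\nu(\emptyset)\in\Lambda$.

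(b) This follows from (a), since the order (3) is compatible with addition.

(c) Let two nonzero elements of $\mathcal S$ have leading terms $a\,\mu(k)$ and $b\,\mu(l)$, with $a,b\in R\setminus\{0\}$. By (a), the coefficient of $\mu(k+l)$ in their product is $ab\,\xi^{\langle k,l\rangle/2}$. This is nonzero when $R$ is a domain. $\blacksquare$

**Remark.** Over the ring $R[z_1,\dots,z_m]$, with $w_i=z_i$, the sliced algebra is the ordinary skein algebra over $R$. So the same proof gives the Przytycki–Sikora domain theorem for these surfaces, closed ones included.
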